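# A short proof of the resolution limit for non-adaptive noisy twenty questions, with a corrected dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Zhou and Hero stated a second-order expansion for the best resolution of non-adaptive search with measurement-dependent noise. Their theorem is false as printed. The dispersion must be the *conditional* variance of the information density, and a logarithmic remainder requires a condition on the optimal query size. We give a short, self-contained proof of the corrected theorem in the same model, for every dimension and error probability, under a weaker continuity assumption. Achievability is a greedy construction closed under cyclic shifts, so every query has exactly the intended size. The converse is a volume bound followed by Jensen's inequality. We also identify a random-query model in which the printed formula is correct, and prove it there.

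## 1. The problem and previous results

A target $s$ lies in $[0,1]^d$. A *procedure* consists of fixed measurable sets $A_1,\dots,A_n$ and a decoder $\hat s:\mathcal Y^n\to[0,1]^d$, where $\mathcal Y$ is finite. Query $i$ has size $q_i=|A_i|$ and true answer $x_i=\mathbf 1\{s\in A_i\}$. Given $s$, the responses $Y_i\sim W^{q_i}_{x_i}$ are independent.

Fix $\varepsilon\in(0,1)$. As in [1, Definition 4], a procedure has resolution $\delta$ if
$$\Pr\{\|\hat s(Y)-S\|_\infty>\delta\}\le\varepsilon$$
for every density of the target $S$. Equivalently, its error probability is at most $\varepsilon$ for almost every $s$. Let $\delta^*$ be the infimum of the achievable resolutions, and put
$$L_n=-d\log\delta^*,\qquad z=\Phi^{-1}(\varepsilon).$$
Here $\Phi$ is the standard normal distribution function. Logarithms are natural, and $h$ denotes binary entropy.

Zhou and Hero assume, with $0/0=1$, that
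$$\left|\log\frac{W^{q'}_x(y)}{W^q_x(y)}\right|\le c(q)\,|q'-q| \tag{1}$$
for $|q'-q|<\min(q,1-q)$. Whenever we invoke (1), we need it only for $q'$ near $q$, which is the sense in which their examples satisfy it. Our main theorem uses only the following consequence.

> **(A)** On $(0,1)$, each function $q\mapsto W_x^q(y)$ is continuous, and is either identically zero or everywhere positive.

For $0<q<1$, let
$$Q^q=(1-q)W_0^q+qW_1^q,\qquad \imath_q(x;y)=\log\frac{W_x^q(y)}{Q^q(y)}.$$
Let $m_q(x)$ and $v_q(x)$ be the mean and variance of $\imath_q(x;Y)$ under $Y\sim W^q_x$. With $X\sim\mathrm{Bern}(q)$, define
$$I(q)=\mathbb E\,m_q(X),\qquad V(q)=\mathbb E\,v_q(X),$$
$$U(q)=\operatorname{Var}\imath_q(X;Y)=V(q)+q(1-q)\big(m_q(1)-m_q(0)\big)^2.$$

Let $C=\max I$, and let $\mathcal P$ be the set of maximizers. The maximum exists because $I$ is continuous and $0\le I\le h$. Let $V_\varepsilon$ be the minimum of $V$ on $\mathcal P$ if $\varepsilon<1/2$, and its maximum on $\mathcal P$ otherwise. Define $U_\varepsilon$ likewise. Then $V_\varepsilon\le U_\varepsilon$.

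**Previous results.** Kaspi, Shayevitz and Javidi [2] identified $C$ as the optimal rate for vanishing error probability. The main theorem of Zhou and Hero [1, Theorem 3] asserts that, under (1),
$$-\tfrac12\log n-O(1)\le L_n-nC-z\sqrt{nU_\varepsilon}\le\log n+O(1). \tag{2}$$
Their argument combines the random-coding union bound, concentration of the query sizes, a change of measure between channels, a quantization reduction to channel coding, a channel-coding converse, and the Berry–Esseen theorem. The subject is surveyed in [3]. I know of no shorter argument and no earlier correction.

## 2. What is new

Call the channel *trivial* if $C=0$ or if $W_0^q$ and $W_1^q$ have disjoint supports. In those cases $U_\varepsilon=V_\varepsilon=0$.

For a nontrivial channel, $I(q)>0$ implies $V(q)>0$. Indeed, if $V(q)=0$, the posterior of $X$ is constant on each of the two supports. The supports meet, so the posterior is constant and $I(q)=0$.

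For a nontrivial channel, let $J=\{q:h(q)\ge C/2\}$. This is a compact interval in $(0,1)$ containing $\mathcal P$. Put
$$t_n=\frac{z}{\sqrt{nV_\varepsilon}},\qquad \Delta_n=n\max_{q\in J}\big\{I(q)-C+t_n\,(V(q)-V_\varepsilon)\big\}.$$
The term $\Delta_n$ measures the gain from giving up a little mutual information for a better variance.

Call the channel *regular* if, near each $q^*\in\mathcal P$ and for some $c>0$,
$$C-I(q)\ge c(q-q^*)^2\qquad\text{and}\qquad V(q)-V(q^*)=O(|q-q^*|).$$
The second condition follows from (1). For smooth channels, the first says $I''(q^*)<0$.

**Theorem 1.** *Assume (A). For a trivial channel, $L_n=nC+O(1)$. Otherwise*
$$L_n=nC+z\sqrt{nV_\varepsilon}+r_n,$$
*where*
$$\tfrac19\Delta_{9n}-\tfrac12\log n-O(1)\le r_n\le\Delta_n+\tfrac12\log n+O(1)$$
*and $0\le\Delta_n=o(\sqrt n)$. If the channel is regular or $\varepsilon=1/2$, then $\Delta_n=O(1)$, and hence*
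$$|r_n|\le\tfrac12\log n+O(1).$$

This has the following consequences for the printed statement (2).

- Its lower bound holds for all $\varepsilon\le1/2$. Its upper bound holds for regular channels and all $\varepsilon\ge1/2$.
- All of (2) holds, with $\frac12\log n$ in place of $\log n$, if $\varepsilon=1/2$, if the channel is trivial, or if it is regular with $U_\varepsilon=V_\varepsilon$. The last case includes every nontrivial measurement-independent channel, since there $I'(q)=m_q(1)-m_q(0)$ and $I''<0$.
- The strong converse $L_n/n\to C$ always holds.
- **If $\varepsilon\ne1/2$ and $U_\varepsilon>V_\varepsilon$, then (2) is wrong by a term of order $\sqrt n$.**

The binary symmetric, erasure and Z-channels of [1] are all regular and have $U_\varepsilon>V_\varepsilon$, for every positive noise parameter (Section 7 and the Appendix). Section 7 also shows that $\Delta_n$ cannot be omitted under (1) alone.

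**Method and credit.** The proof occupies Sections 3–6. Apart from elementary inequalities and Stirling's formula, it uses only the Berry–Esseen theorem. It needs no coding theorem, no concentration of query sizes, no comparison of nearby channels, and no quantization in the converse.

The greedy method is Feinstein's [4]. Estimate (5) and the use of an auxiliary output law follow Polyanskiy, Poor and Verdú [5]. Conditional variance is known to govern cost-constrained coding [6, 7]. Output laws perturbed at scale $n^{-1/2}$ appear in [8], and averaging logarithms of per-message bounds appears in [9]. The ingredients added here are exact balancing by cyclic orbits, and an unbiased variance estimator that lets two output laws suffice.

Unless stated otherwise, the channel is nontrivial and $n$ is large. Constants depend only on the channel family, $d$ and $\varepsilon$. By (A), the positive entries of $W^q$ and $Q^q$ are bounded away from zero on $J$. Thus $\imath_q(x;\cdot)$ is bounded on the support of $W^q_x$, uniformly for $q\in J$.

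## 3. Normal approximation

Write $\Gamma(Z)=\mathbb EZ+z\sqrt{\operatorname{Var}Z}$.

**Lemma 2.** *Let $Z$ be a sum of $n$ independent variables, each within $B$ of its mean. There is $K=K(B,\varepsilon)$ such that, for $n\ge n_0(\varepsilon)$,*
$$\Pr\{Z\le\Gamma(Z)-K\}\le\varepsilon-n^{-1/2},\qquad \Pr\{Z\le\Gamma(Z)+K\}\ge\varepsilon+n^{-1/2}.$$

*Proof.* Let $v=\operatorname{Var}Z\le nB^2$. The third absolute central moments sum to at most $Bv$. For $v>0$, the Berry–Esseen theorem [10, §XVI.5] therefore gives
$$\sup_u\big|\Pr\{Z\le\mathbb EZ+u\sqrt v\}-\Phi(u)\big|\le 6B/\sqrt v. \tag{3}$$

Put $K_0=7B/\min_{|u-z|\le1}\Phi'(u)$. If $\sqrt v\ge K_0$, take $u=z\pm K_0/\sqrt v$. This moves $\Phi(u)$ from $\varepsilon$ by at least $7B/\sqrt v$. Since $B/\sqrt v\ge n^{-1/2}$, any $K\ge K_0$ works.

If $\sqrt v<K_0$, Chebyshev's inequality gives $\Pr\{|Z-\Gamma(Z)|\ge K\}\le\frac12\min(\varepsilon,1-\varepsilon)$ for a large constant $K$. This suffices. ∎

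## 4. Achievability

**Proposition 3.** *Uniformly over $q$ with $I(q)\ge C/2$,*
$$L_n\ge nI(q)+z\sqrt{nV(q)}-\tfrac12\log n-O(1).$$

*Proof.* These $q$ form a compact subset of $J$, on which $V$ is bounded away from zero. Drop $q$ from the notation. For words $x,y$ of length $n$, write $W_x=\prod_iW_{x_i}$ and $\imath(x;y)=\sum_i\imath(x_i;y_i)$. Write $nq=k+\theta$, with $k$ an integer and $0\le\theta<1$.

**Threshold sets.** If $x$ has weight $k$ or $k+1$, then under $W_x$ the sum $\imath(x;Y)$ has mean $nI+O(1)$ and variance $nV+O(1)$. By Lemma 2, there is $\gamma=nI+z\sqrt{nV}-O(1)$ such that the sets $T_x=\{y:\imath(x;y)>\gamma\}$ satisfy
$$W_x(T_x)\ge1-\varepsilon+n^{-1/2} \tag{4}$$
for all such $x$. By (3), $\imath(x;Y)$ falls in any unit interval with probability $O(n^{-1/2})$. Summing over the intervals $(\gamma+j,\gamma+j+1]$, $j\ge0$, gives
$$Q^n(T_x)=\mathbb E_{W_x}\big[e^{-\imath(x;Y)}\mathbf 1_{T_x}\big]\le Ke^{-\gamma}/\sqrt n. \tag{5}$$

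**Shifts are rarely confused.** Let $X$ have i.i.d. $\mathrm{Bern}(q)$ entries and let $Y\sim W_X$, so that $Y\sim Q^n$. Let $\pi$ be the cyclic shift. For $0<j<n$,
$$\Pr\{Y\in T_{\pi^jX}\}\le3e^{-\gamma/3}. \tag{6}$$

To see this, colour $\mathbb Z_n$ with three colours so that $i$ and $i+j$ always differ. This is possible because the graph has maximum degree at most two. Within a colour class, the pairs $(X_{i+j},Y_i)$ are independent with law $\mathrm{Bern}(q)\times Q$. Hence the exponential of the sum of $\imath(X_{i+j};Y_i)$ over that class has mean one. If the total exceeds $\gamma$, one class sum exceeds $\gamma/3$, and Markov's inequality gives (6).

**Greedy choice.** By Stirling's formula, after enlarging $K$, each weight $w\in\{k,k+1\}$ has probability at least $1/(K\sqrt n)$. Put $M=e^\gamma/(2K^2\sqrt n)$.

Suppose we have chosen a shift-invariant set of at most $M$ words of these weights, with disjoint decoding sets $D_x\subseteq T_x$. Let $T$ be the union of their threshold sets. For either weight $w$, (5) and (6) give
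$$\Pr\Big\{Y\in T\cup\bigcup_{0<j<n}T_{\pi^jX}\ \Big|\ X\text{ has weight }w\Big\}\le K\sqrt n\Big(\frac{MKe^{-\gamma}}{\sqrt n}+3ne^{-\gamma/3}\Big)\le n^{-1/2}.$$
By (4), some word $x$ of weight $w$ therefore satisfies
$$W_x(D_x)\ge1-\varepsilon,\qquad\text{where}\quad D_x=T_x\setminus\Big(T\cup\bigcup_{0<j<n}T_{\pi^jx}\Big).$$

Add all $n$ shifts $\pi^jx$, with decoding sets $\pi^jD_x$. These sets are disjoint from one another and from $T$, and they have the same success probability. The added words are distinct and new because $D_x\neq\varnothing$.

Let $N$ be the largest multiple of $n$ with $2N^d\le M$. Repeat the step until there are $N^d$ words of each weight.

**The queries.** Cut $[0,1]^d$ into $N^d$ equal cubes. Split each cube into two parts of relative volumes $1-\theta$ and $\theta$. Label the first parts bijectively by the words of weight $k$, and the second parts by the words of weight $k+1$. Let $A_i$ be the union of the parts whose label has a $1$ in position $i$. By shift invariance,
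$$|A_i|=(1-\theta)\frac kn+\theta\frac{k+1}n=q.$$
So every query uses exactly the channel $W^q$.

On $D_x$, output the centre of the cube carrying the label $x$. Elsewhere output any point. Every target is located to within $1/N$ with probability at least $1-\varepsilon$. Since $M$ is exponentially large, $d\log N=\gamma-\frac12\log n-O(1)$. ∎

## 5. Converse

**Proposition 4.** $L_n\le nC+z\sqrt{nV_\varepsilon}+\Delta_n+\frac12\log n+O(1)$.

*Proof.* Fix a procedure of resolution $\delta$. Let $P_s$ be the law of its responses given $s$, and let $B_s=\{y:\|\hat s(y)-s\|_\infty\le\delta\}$. Then $P_s(B_s)\ge1-\varepsilon$ for almost every $s$.

Each $y$ belongs to $B_s$ for a set of targets of volume at most $(2\delta)^d$. Thus every probability measure $R$ on $\mathcal Y^n$ satisfies
$$\int R(B_s)\,ds\le(2\delta)^d. \tag{7}$$
We apply this to two measures. The second one compensates for targets whose variance is unusually favourable.

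**An unbiased estimator.** For $q\in J$, there is a uniformly bounded function $g_q$ on $\mathcal Y$ with
$$\mathbb E_{W^q_x}\,g_q=v_q(x)-V(q),\qquad x=0,1. \tag{8}$$
Indeed, let $H=\{y:W^q_1(y)>W^q_0(y)\}$ and $\rho=W_1^q(H)-W_0^q(H)$. Take
$$g_q=\frac{v_q(1)-v_q(0)}{\rho}\,\big(\mathbf 1_H-Q^q(H)\big),$$
or $g_q=0$ if $\rho=0$. Then (8) follows from $W^q_x(H)-Q^q(H)=(x-q)\rho$.

For boundedness, $|W^q_x(y)-Q^q(y)|\le\rho$ gives $\imath_q(x;y)=O(\rho)$ on the support of $W_x^q$, so $v_q(x)=O(\rho^2)$. Averaging (8) over $x$ shows that $g_q$ has mean zero under $Q^q$.

**Two output laws.** Let $\tilde q_i$ be the point of $J$ nearest to $q_i$. Put $\beta_i=\mathrm{Bern}(\tilde q_i)$ and $Q_i=\sum_x\beta_i(x)W_x^{q_i}$. Define
$$(\xi_i,\ g_i)=\begin{cases}\big(\imath_{q_i}(x_i;y_i),\ g_{q_i}(y_i)\big),&q_i\in J,\\[2pt] \big(-\log\beta_i(x_i),\ 0\big),&q_i\notin J.\end{cases}$$
On the support of $P_s$, each $\xi_i$ is uniformly bounded and is at least $\log\big(W^{q_i}_{x_i}(y_i)/Q_i(y_i)\big)$. If $q_i\notin J$, the average of $\xi_i$ over $s$ is at most $h(\tilde q_i)=C/2$, because the rarer symbol under $\beta_i$ is rarer still under $\mathrm{Bern}(q_i)$.

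For $t\in\{0,t_n\}$, put
$$R_t(y)=\prod_iQ_i(y_i)(1+tg_i),\qquad Z_t=\sum_i(\xi_i-tg_i).$$
Each $R_t$ is a probability measure. Since $nt^2=O(1)$ and $\log(1+u)\ge u-u^2$ for $|u|\le\frac12$,
$$\log(P_s/R_t)\le Z_t+O(1)\quad\text{on the support of }P_s. \tag{9}$$

**A bound for each target.** Under $P_s$, the summands of $Z_t$ are independent. Let $\mu(s)$ and $v(s)$ be the mean and variance of $Z_0$, and let $\bar\mu$ and $\bar v$ be their integrals over $s$. Thus $\bar v=\sum_{i:\,q_i\in J}V(q_i)$. By (8) and the triangle inequality for standard deviations,
$$\mathbb EZ_t=\mu(s)-t\,(v(s)-\bar v),\qquad \sqrt{\operatorname{Var}Z_t}=\sqrt{v(s)}+O(1).$$

Put $\sigma=\sqrt{nV_\varepsilon}$, so that $t_n=z/\sigma$. For every $v\ge0$,
$$z(\sqrt v-\sigma)=\frac{z(v-\sigma^2)}{\sqrt v+\sigma}\le\max_{t\in\{0,t_n\}}t\,(v-\sigma^2). \tag{10}$$
Choose $t=t(s)$ attaining this maximum at $v=v(s)$. The terms in $v(s)$ cancel, leaving
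$$\Gamma(Z_t)\le\mu(s)+z\sigma+b+O(1),\qquad b:=\max_{t\in\{0,t_n\}}t\,(\bar v-\sigma^2).$$

By Lemma 2, the event $B_s\cap\{Z_t\le\Gamma(Z_t)+K\}$ has $P_s$-probability at least $n^{-1/2}$. Hence (9) gives, for almost every $s$,
$$R_0(B_s)+R_{t_n}(B_s)\ge n^{-1/2}\exp\{-\mu(s)-z\sigma-b-O(1)\}.$$

**Integration.** Integrate over $s$. By (7) and Jensen's inequality $\int e^{-\mu(s)}ds\ge e^{-\bar\mu}$,
$$-d\log\delta\le\bar\mu+b+z\sigma+\tfrac12\log n+O(1).$$

For either value of $t$, the quantity $\bar\mu+t(\bar v-\sigma^2)$ is a sum over the queries. A query with $q_i\in J$ contributes
$$I(q_i)+t(V(q_i)-V_\varepsilon)\le C+\Delta_n/n.$$
Here $\Delta_n\ge0$, as we see by taking $q\in\mathcal P$ with $V(q)=V_\varepsilon$. Any other query contributes at most $C/2+O(n^{-1/2})\le C$. Thus $\bar\mu+b\le nC+\Delta_n$. ∎

## 6. Proof of Theorem 1

The upper bound is Proposition 4.

**Size of $\Delta_n$.** Let $q^{(n)}$ attain the maximum defining $\Delta_n$. Since $\Delta_n\ge0$,
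$$0\le C-I(q^{(n)})\le t_n\big(V(q^{(n)})-V_\varepsilon\big).$$
The right side tends to zero, so all limit points of $q^{(n)}$ lie in $\mathcal P$. On $\mathcal P$ we have $z(V-V_\varepsilon)\le0$. Therefore
$$0\le z\big(V(q^{(n)})-V_\varepsilon\big)\to0, \tag{11}$$
which gives $\Delta_n=o(\sqrt n)$.

If $z=0$, then $\Delta_n=0$. If the channel is regular, the compact set $\mathcal P$ is discrete, hence finite. With $u=\operatorname{dist}(q^{(n)},\mathcal P)$, we then have $\Delta_n\le-cnu^2+O(u\sqrt n)\le O(1)$.

**Lower bound.** Apply Proposition 3 at $q=q^{(9n)}$. By (11), for large $n$,
$$z\sqrt{nV(q)}-z\sqrt{nV_\varepsilon}=\frac{\sqrt n\,z\,(V(q)-V_\varepsilon)}{\sqrt{V(q)}+\sqrt{V_\varepsilon}}\ge n\,t_{9n}\,(V(q)-V_\varepsilon).$$
Adding $n(I(q)-C)$ to the right side gives $\Delta_{9n}/9$, as required.

**Trivial channels.** If $C=0$, then $P_s$ equals one fixed law $R$ for almost every $s$. So (7) gives $L_n\le O(1)$, and clearly $L_n\ge0$.

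If the supports are disjoint, then $C=\log2$. Apply (7) with $R=\prod_i\frac12(W_0^{q_i}+W_1^{q_i})\ge2^{-n}P_s$ to get $L_n\le nC+O(1)$. For the reverse inequality, label $\lfloor2^{n/d}\rfloor^d$ equal cubes by distinct words. Every answer can then be recovered exactly. ∎

## 7. Both corrections are necessary

Consider an erasure channel that delivers the answer with probability $a(q)$. Put $f(q)=q\log^2q+(1-q)\log^2(1-q)$. Direct calculation gives
$$I=ah,\qquad V=a(1-a)f,\qquad U-V=q(1-q)(ah')^2.$$

**The dispersion.** Let $a$ be affine and strictly decreasing, with $0<a<1$ on $(0,1)$. This includes the erasure channel $a=1-\tau q$ of [1]. It also includes $a=(2-q)/3$, which satisfies (1) on its whole stated range.

Since $(\log I)''<0$, there is a unique maximizer $q^*$ and the channel is regular. At $q^*$ we have $ah'=-a'h>0$, so $U_\varepsilon>V_\varepsilon$. For example, $a=1-q$ gives $q^*\approx0.297$, $V_\varepsilon\approx0.110$ and $U_\varepsilon\approx0.187$.

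For $\varepsilon<1/2$, Proposition 3 alone contradicts the upper bound in (2). For $\varepsilon>1/2$, Proposition 4 contradicts the lower bound.

**The remainder.** Since $f/h\to\infty$ as $q\to0$, there is $p\in(0,1)$ with $(f/h)'(p)\ne0$. For small $\kappa>0$, take
$$a(q)=\frac{\kappa\,e^{-(q-p)^4}}{\max\{h(q),\,h(p)/2\}}.$$
This function is Lipschitz and bounded away from $0$ and $1$, so (1) holds. We have $\mathcal P=\{p\}$, and $I(q)=\kappa e^{-(q-p)^4}$ near $p$. For small $\kappa$,
$$V'(p)=\kappa\,(f/h)'(p)-\kappa^2(f/h^2)'(p)\ne0.$$

Suppose $z\ne0$. Taking $q=p\pm cn^{-1/6}$, with small $c$ and the appropriate sign, gives $\Delta_n\ge c'n^{1/3}$ for some $c'>0$. By Theorem 1, $r_n$ is at least of order $n^{1/3}$, while $r_n=o(\sqrt n)$. So no choice of dispersion gives an $O(\log n)$ remainder for this channel.

**Where the argument in [1] fails.** There are three gaps.

1. The converse applies Berry–Esseen to $\sum_i\imath_{q_i}(X_i;Y_i)$ under a uniform target. The answers $X_i$ need not be independent. In Section 4, their sum takes at most two values.
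2. The random-coding average gives a good codebook for each target distribution. It does not give one codebook that is good for all of them.
3. The optimization over query sizes is restricted to exact maximizers of $I$, which discards the gain measured by $\Delta_n$.

## 8. A model in which the printed formula holds

Call a randomized procedure *independent* if the $A_i$ are independent random sets, each taking finitely many values, with
$$|A_i|=q_i=\Pr\{s\in A_i\}\quad\text{for every }s.$$
The decoder knows the sets, and the error probability is averaged over them. This supplies the independence and averaging used in [1]. Let $L_n^{\rm ind}$ be the corresponding limit. Define $\Delta_n^U$ as $\Delta_n$, with $U$ in place of $V$ throughout.

**Theorem 5.** *For a nontrivial channel satisfying (1),*
$$-\tfrac12\log n-O(1)\le L^{\rm ind}_n-nC-z\sqrt{nU_\varepsilon}\le\Delta^U_n+\tfrac12\log n+O(1).$$
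*Here $\Delta_n^U=o(\sqrt n)$. For regular channels $\Delta_n^U=O(1)$, so $L_n^{\rm ind}$ satisfies (2).*

*Proof.* The estimates on $\Delta_n^U$ are proved as in Section 6.

For the upper bound, use $Z_0$ and $R_0$ from Section 5. Including the randomness of the queries, $Z_0$ is a sum of bounded independent variables, and its law does not depend on $s$. Lemma 2 and (9) give
$$\mathbb E\,R_0(B_s)\ge n^{-1/2}e^{-\Gamma(Z_0)-O(1)}.$$
By (7), $-d\log\delta\le\Gamma(Z_0)+\frac12\log n+O(1)$. Inequality (10) and the final query-by-query estimate of Section 5, with $U$ for $V$, give $\Gamma(Z_0)\le nC+z\sqrt{nU_\varepsilon}+\Delta_n^U$.

For the lower bound, choose $q^*\in\mathcal P$ with $U(q^*)=U_\varepsilon$. Put $\gamma=nC+z\sqrt{nU_\varepsilon}-K$, with $K$ a large constant. Take the largest $M=N^d\le e^\gamma/(2\sqrt n)$, and set $q=\lfloor q^*M\rfloor/M$. Let each query be an independent, uniformly random union of $qM$ of the $M$ cubes. Output the centre of any cube whose answer word $x$ has $\imath_q(x;Y)>\gamma$.

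By (1) and Lemma 2, the true cube fails this test with probability at most $\varepsilon-n^{-1/2}$. In one query, the joint law of the answers of two distinct cubes is at most $M/(M-1)$ times the product law. By Markov's inequality, each false cube therefore passes with probability at most $(M/(M-1))^ne^{-\gamma}\le2e^{-\gamma}$. The total error probability is at most $\varepsilon$. ∎

Allowing *arbitrary* random queries does not rescue (2). Take the erasure channel $a=1-\tau q$ with $\tau>0$. Choose a rational $\eta\in(0,\varepsilon)$, and a rational $q$ so close to $q^*$ that $a((1-\eta)q)\,h(q)>C$. Discard a uniformly random fraction $\eta$ of the cubes, and run the scheme above on the rest. The queries now have size $(1-\eta)q$. The same threshold argument achieves every rate below $a((1-\eta)q)\,h(q)$ with error at most $\eta+o(1)$, so even the first-order term fails. This parallels the known failure of the strong converse under an averaged cost constraint, discussed in [7].

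## Appendix. The other two channels of [1]

We check that $I''<0$ and $m_q(1)\ne m_q(0)$ at every maximizer. These facts give regularity and $U_\varepsilon>V_\varepsilon$. They are not used in the proof of Theorem 1.

**Z-channel, $0<\zeta\le1$.** Put $w=\zeta q$ and $u=q(1-w)$. Then $I=h(u)-qh(w)$, and
$$I'=(1-2w)h'(u)-h(w)-wh'(w),\qquad I''\le\zeta\Big(\frac1{1-w}-2h'(u)-2h'(w)\Big).$$
If $w\ge\frac12$, data processing bounds $I$ by $\log\frac54$, the capacity of the Z-channel with crossover $\frac12$. It also gives $I(\frac14)\ge h(\frac3{16})-\frac14h(\frac14)>0.34>\log\frac54$. So $w<\frac12$ at a maximizer.

There $I'=0$ gives $h'(u)\ge h(w)/(1-2w)>0$. If $w\le\frac14$, then $h'(w)\ge\log3>1$. Otherwise $h'(u)\ge2h(\frac14)>1$. In both cases $I''<0$. Using $I'=0$ again,
$$m_q(1)-m_q(0)=(1-w)h'(u)-h(w)=w\big(h'(u)+h'(w)\big)>0.$$

**Binary symmetric channel, $0<\nu\le1$.** Put $w=\nu q$ and $u=q+w-2qw$, so that $I=h(u)-h(w)$.

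If $\nu<1$ and $q>\frac12$, then $1-2\nu(1-q)>|1-2\nu q|$, which implies $I(1-q)>I(q)$. Also $I'(\frac12)<0$ when $\nu<1$. If $\nu=1$, then $I,V,U$ are symmetric about $\frac12$ and $I(\frac12)=0$. So it suffices to consider maximizers $q<\frac12$.

For these, $w<u<\frac12$ and $m_q(1)-m_q(0)=(1-2w)h'(u)>0$. Moreover,
$$I''=-4\nu h'(u)-\frac{(u')^2}{u(1-u)}+\frac{\nu^2}{w(1-w)}.$$
It remains to show that the last two terms have a nonpositive sum.

- If $w\le\frac18$, then $qu'=q+w-4qw\ge q/2+w$. Hence $(qu')^2\ge w(q+w)\ge wu(1-u)/(1-w)$, which is the required inequality.
- If $w>\frac18$, use $I'=0$, that is, $u'h'(u)=\nu h'(w)$. The inequality becomes $\phi(u)\le\phi(w)$, where $\phi(x)=x(1-x)h'(x)^2$. It holds because $\phi'(x)=h'(x)\big((1-2x)h'(x)-2\big)<0$ on $[\frac18,\frac12)$, as $\frac34\log7<2$.
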